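\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\qed}{\hfill$\Box$\par\medskip}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\upsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact upper tail and local limit theorem\\
for the cover time of planar simple random walk}
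\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau_n$ be the time a simple random walk needs to cover the two-dimensional
discrete torus of side $n$. Abe found the second order term of $\tau_n$, and Zhou
recently obtained its limit law. We find $P[\tau_n=k]$ and $P[\tau_n>k]$ up to a
factor $1+o(1)$ for every integer $k$ in or above the window of typical values.
Inside the window this is a local limit theorem. Above it, one formula covers all
moderate and large deviations. Its prefactor is the mean reciprocal size of the
vacant set of two-dimensional random interlacements, which we show vanishes linearly
at the critical level.
\end{abstract}

\section{Introduction}

Let $S=(S_i,\,i\ge0,\,P_x)$ be the discrete-time simple random walk (SRW) on
$\mathbb Z_n^2:=(\mathbb Z/n\mathbb Z)^2$, and let $o$ be the origin. The hitting
times and the cover time are
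\[
H_x:=\min\{i\ge0:S_i=x\},\qquad \tau_n:=\max_{x\in\mathbb Z_n^2}H_x .
\]
We measure time in the coordinate
\[
x_n(k):=\frac{k}{b_n}-2\log n+\log\log n,\qquad b_n:=\frac2\pi n^2\log n .
\]
Dembo, Peres, Rosen and Zeitouni \cite{DPRZ} proved that $x_n(\tau_n)=o(\log n)$ in
probability, and Ding \cite{Di} reduced the error to $O(\log\log n)$. Following the
work of Belius and Kistler \cite{BK} on Brownian motion, Abe \cite[Theorem 1.1]{Abe}
showed that $|x_n(\tau_n)|\le(\log\log n)^c$ with probability tending to one, for
some $c<1$. Tightness or limit laws were later obtained for the sphere \cite{BRZ2},
for wired planar domains \cite{LS1,LS2} and for Brownian motion on the torus
\cite{DRZ2}. For the present model, the main theorem of Zhou \cite{Zh}, in its
discrete-time form, states that
\begin{equation}\label{eq:zhou}
\lim_{n\to\infty}P_o[x_n(\tau_n)\le x]=E\bigl[\exp(-\kappa\cZ e^{-x})\bigr],
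\qquad x\in\mathbb R .
\end{equation}
Here $\kappa>0$ is a constant, and $\cZ\in(0,\infty)$ is the total mass of the
critical multiplicative chaos of the zero-average Gaussian free field on the unit
torus. As for rare events, Comets, Gallesco, Popov and Vachkovskaia \cite{CGPV} found
the large deviation exponents. In particular,
$P_o[\tau_n\ge2\alpha b_n\log n]=n^{-2(\alpha-1)+o(1)}$ for $\alpha>1$. Further
deviation bounds appear in \cite{Dev}.

The limit law (\ref{eq:zhou}) resolves $\tau_n$ only to within order $n^2\log n$
steps, and it gives no asymptotics when $x$ grows with $n$. Our purpose is to remove
both restrictions.

We need two quantities. Let $\lambda_n$ be the largest eigenvalue of the transition
matrix of SRW killed at $o$. By Lemma \ref{lem:spec} there is a constant $\gamma$
such that
\begin{equation}\label{eq:gamma}
\frac1{1-\lambda_n}=\frac2\pi n^2(\log n+\gamma_n),\qquad\gamma_n\to\gamma .
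\end{equation}
Next, let $\cV^\alpha\subset\mathbb Z^2$ be the vacant set of the random
interlacements of Comets, Popov and Vachkovskaia \cite{CPV}. It contains the origin,
and its law is determined by
\begin{equation}\label{eq:RI}
P[A\subset\cV^\alpha]=e^{-\pi\alpha\,\mathrm{cap}(A)},\qquad
\mathrm{cap}(A):=\sum_{v\in A}\mathfrak a(v)\,\mathrm{hm}_A(v),
\end{equation}
for finite $A\ni o$. Here $\mathfrak a$ is the potential kernel and $\mathrm{hm}_A$
is harmonic measure from infinity. By \cite[Theorem 2.5(ii)]{CPV}, $\cV^\alpha$ is
a.s.\ finite for $\alpha>1$, and $P[\cV^\alpha=\{o\}]\to1$ as $\alpha\to\infty$. Set
\[
\theta(\alpha):=E\bigl[\,1/|\cV^\alpha|\,\bigr],\qquad\alpha>1 .
\]

\begin{theorem}\label{thm:tail}
The function $\theta$ is continuous, and the limit
$c_\star:=\lim_{\alpha\downarrow1}\theta(\alpha)/(\alpha-1)$ exists in $(0,\infty)$.
Let $k=k_n$ be any integers such that $x:=x_n(k)\to\infty$. Then
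\begin{equation}\label{eq:main}
P_o[\tau_n>k]\sim\theta\Bigl(1+\frac{x}{2\log n}\Bigr)\,n^2\lambda_n^k,
\qquad
P_o[\tau_n=k]\sim\frac{P_o[\tau_n>k]}{b_n}.
\end{equation}
In particular, if also $x=o(\log n)$, then
\begin{equation}\label{eq:moderate}
P_o[\tau_n>k]\sim\tfrac12c_\star e^{2\gamma}\,x\,e^{-x}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:llt}
Let $\phi(x):=E[\kappa\cZ e^{-x}\exp(-\kappa\cZ e^{-x})]$ be the density of the law
in (\ref{eq:zhou}). Then
\begin{equation}\label{eq:llt}
\lim_{n\to\infty}\ \sup_{k\ge1}\ \bigl|\,b_nP_o[\tau_n=k]-\phi(x_n(k))\bigr|=0 .
\end{equation}
Moreover, for any $A>0$ and any $\eps_n\to0$, the ratio
$b_nP_o[\tau_n=k]/\phi(x_n(k))$ tends to $1$ uniformly over
$-A\le x_n(k)\le\eps_n\log n$. Finally,
\begin{equation}\label{eq:kappa}
\kappa\,\lim_{u\downarrow0}\frac{E[\cZ e^{-u\cZ}]}{\log(1/u)}
=\tfrac12c_\star e^{2\gamma}.
\end{equation}
\end{theorem}

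\begin{rem}
Together the theorems give an asymptotic equivalent of $P_o[\tau_n=k]$ whenever
$x_n(k)$ is bounded below. We do not obtain one when $x_n(k)\to-\infty$. Identity
(\ref{eq:kappa}) expresses $\kappa$ through the critical slope of $\theta$, for which
we have no closed form.
\end{rem}

\begin{rem}
The limit law (\ref{eq:zhou}) is used only for Theorem \ref{thm:llt}. The proof of
Theorem \ref{thm:tail} takes no earlier cover time estimate as input and involves no
second moment computation. It rests on the probability that a given vertex is the last
to be visited.

Several ingredients come from earlier work. Rooting at the extremal point was used for
branching random walk by A\"{\i}d\'ekon \cite{Ai}, and for the Gaussian free field by
Biskup and Louidor \cite{BL}. We adapt the concentric decomposition and the control
variables of \cite{BL}. The reciprocal cluster size is familiar from Aldous's clumping
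heuristic \cite{Al}. Barrier estimates go back to Bramson \cite{Br}, and their use
with Bessel processes for cover times to \cite{BK,BRZ1}. For the binary tree, a tail
of the shape (\ref{eq:moderate}) appears in \cite{DRZ1} as an iterated limit. We work
on the cable system, as in Lupu \cite{Lu}, and our clocks are a continuous version of
the soft local times of \cite{PT,CGPV}.
\end{rem}

The paper is organized as follows. Section \ref{sec:2} reduces the tail asymptotics to
Proposition \ref{prop:main} and introduces the tools. The main one is a radial local
time process that is exactly a Bessel process. The origin is visited last, roughly
speaking, when this process stays above a random barrier, formed by the local times
needed to cover the annuli around $o$. Sections \ref{sec:upper} and \ref{sec:lower}
bound the probability of this event in terms of an unknown parameter $D$, which
measures how low the barrier can be. The two bounds together force $D$ to be bounded.
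Section \ref{sec:exact} turns them into exact asymptotics. Section \ref{sec:point}
passes to point probabilities by a monotonicity argument and proves both theorems. The
auxiliary lemmas are proved in Appendices \ref{app:A}--\ref{app:C}.

The letters $c,C$ stand for positive constants that may differ at each occurrence,
while $C_1,C_2,\dots$ keep their values. We write $\sim$ when the ratio of the two
sides tends to $1$, and $\asymp$ when it stays between positive constants. We put
$\ip{\nu}{h}:=\int h\,d\nu$. The uniform law on $\mathbb Z_n^2$ is $\up$, and $d$ is
the Euclidean distance. We use the Harnack inequality and standard estimates on Green
functions and the potential kernel without comment; see \cite{LL}.

\section{Excursion processes}\label{sec:2}

Join neighbouring vertices by segments of length $2\pi$. Let $X$ be the diffusion that
has generator $d^2/dx^2$ on the segments and leaves each vertex symmetrically. Let
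$\ell_t(\cdot)$ be the continuous density of its occupation measure. Watched on a
finite set, $X$ jumps from $u$ to $v$ at a rate $\mathsf c(u,v)$ per unit of $\ell(u)$,
where $\mathsf c(u,v)=\mathsf c(v,u)$ are the conductances of the reduced electrical
network. In particular, put $T_t:=\ip{\up}{\ell_t}$. Then $X$, watched on the vertices
with the clock $\frac2\pi n^2T_t$, is the continuous-time SRW of rate one.

Let $\cT_n$ be the value of $T_t$ when the last vertex is reached. Let $\sigma$ be the
hitting time of $o$ by $X$, and set
\[
T:=T_\sigma,\qquad\cL:=\{\text{every vertex is visited by time }\sigma\}.
\]
By translation invariance,
\begin{equation}\label{eq:root}
P_o[\cT_n>t]=n^2P_\up[\cL,\ T>t].
\end{equation}
Throughout the paper,
\[
J:=\lfloor\log n\rfloor,\quad m_j:=\sqrt2\,j-\frac{\log(1+j)}{2\sqrt2},\quad
y:=m_J+z,\quad Q=Q(z):=\frac{1+z}{J}\,e^{-y^2/J}.
\]
Note that $n^2Q(0)\asymp1$.

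\begin{prop}\label{prop:main}
(i) $P_o[\sqrt{\cT_n}\le m_J-s]\le Ce^{-cs}$ for all $s\ge0$.\\
(ii) For each $b\ge0$ there is $\chi(b)\in(0,\infty)$ such that, if $z=z_n\to\infty$
and $z/J\to b$, then
\[
P_\up[\cL\mid T>y^2]\sim\chi(b)\,z/J .
\]
(iii) If $b>0$ and $\sqrt{2\alpha}=\sqrt2+b$, then $b\chi(b)=\theta(\alpha)$.
\end{prop}

Part (i) is proved in Section \ref{sec:lower}, and the rest in Section
\ref{sec:exact}. The next lemma, proved in Appendix \ref{app:A}, describes the hitting
time of $o$. Let $\psi$ be the eigenfunction for $\lambda_n$, with $\psi(o)=0$ and
$\ip\up\psi=1$.

\begin{lem}\label{lem:spec}
Relation (\ref{eq:gamma}) holds. Moreover, uniformly in $v$, $k$ and $t$:\\
(i) $c/\log n\le\psi(v)\le1+o(1)$ for $v\ne o$, and $\psi(v)=1+o(1)$ if
$d(o,v)\ge ne^{-\sqrt{\log n}}$;\\
(ii) $P_v[H_o=k]\le C(1-\lambda_n)\lambda_n^k$ for $k\ge n^2(\log n)^2$;\\
(iii) $P_\up[T>t]=(1+o(1))\exp\{-t/(\log n+\gamma_n)\}$, and the factor $1+o(1)$ is
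at most $1$.
\end{lem}

\paragraph{Circles.}
Extend $\rho:=\frac\pi2\mathfrak a$ linearly to the segments of $\mathbb Z^2$. For a
piecewise linear $h$, let $\Delta h$ be the measure whose atom at a point is the sum
of the outgoing slopes of $h$. Then $\Delta\rho=\delta_o$, and
$\rho(x)=\log|x|+\gamma'+O(|x|^{-2})$ with $\gamma'>1$. By reflection, $\rho$ is not
constant on any segment. We call the finite set $\Gamma_r:=\{\rho=r\}$ the circle of
level $r$. Define $\mu_0:=\delta_o$, and define $\mu_r$ for $r>0$ by
\begin{equation}\label{eq:mu}
\Delta(\rho\wedge r)=\delta_o-\mu_r .
\end{equation}
This is a probability measure with support $\Gamma_r$ and atoms of size $O(e^{-r})$.

Fix a large integer $r_0$, put $j_0:=r_0+2$, and assume $J>j_0$. The disc
$\{\rho\le J\}$ embeds in the torus, and we set $\rho:=J$ outside it. We mostly work
under $\bP:=P_{\mu_J}$, which the following lemma permits.

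\begin{lem}\label{lem:start}
Uniformly in $t\ge0$, we have $\bP[\cL,\,T>t]\sim P_\up[\cL,\,T>t]$ and
$\bP[T>t]\sim P_\up[T>t]$.
\end{lem}

Let $u\in\Gamma_r$ and $v\in\Gamma_{r'}$. Consider the excursions from $u$ that reach
$\Gamma_{r'}$ before returning to $\Gamma_r$, and first do so at $v$. Write their
rate, per unit of $\ell(u)$, as
\[
\mu_r(u)\,\mu_{r'}(v)\,g(u,v)/|r-r'| .
\]
Then $g$ is symmetric. Since $\rho$ is harmonic, the sum of these rates over $v$ is
exactly $\mu_r(u)/|r-r'|$. Thus $\ip{\mu_{r'}}{g(u,\cdot)}=1$.

\begin{lem}\label{lem:mix}
Let $r,r'\ge r_0$, $|r-r'|\ge1/4$ and $s=(r+r')/2$. For $w\in\Gamma_s$ and
$u\in\Gamma_r$, put
\[
\varphi_w(u):=2P_w[X\text{ first hits }\Gamma_r\cup\Gamma_{r'}\text{ at }u]/\mu_r(u).
\]
Then $\ip{\mu_r}{\varphi_w}=1$, $c\le\varphi_w\le C$ and
$|\varphi_w-1|\le Ce^{-c|r-r'|}$. For $v\in\Gamma_{r'}$,
\begin{equation}\label{eq:gphi}
g(u,v)=\sum_{w\in\Gamma_s}\mu_s(w)\,g(v,w)\,\varphi_w(u),
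\end{equation}
so $g(u,v)$ obeys the same bounds.
\end{lem}

\paragraph{Poisson processes.}
For neighbouring $i,i'\in\{0,\dots,J\}$, let $N^{i,i'}(h)$ count the crossings from
$\Gamma_i$ to $\Gamma_{i'}$ that begin while $\ip{\mu_i}{\ell_t}\le h$. Let $\cN$ be
the $\sigma$-field generated by all these processes.

A \emph{cell} of width $l\ge1/2$ is a pair $B\subset U$ of the following kind, or a
translate of such a pair. The set $U$ is $\{r<\rho<r'\}$, $\{\rho>r\}$ or
$\{\rho<r\}$, with integer levels in $(r_0,J]$. The closed set $B$ is obtained by
moving each boundary circle of $U$ by $l$ levels into $U$. For $v\in\partial B$, let
$\Gamma_r$ be the adjacent boundary circle of $U$, and define the \emph{clock}
\[
A_t(v):=\sum_{u\in\Gamma_r}\mu_r(u)\,g(u,v)\,\ell_t(u).
\]
Suppose that an excursion from $\partial U$ first enters $B$ at $v$, at time $t$. We
record its path $\omega$ from $v$ to $\partial U$, together with the \emph{height}
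$A_t(v)$. Let $\Pi$ be the point process of these records, and let $\Pi(h)$ be the set
of paths of height at most $h$.

\begin{lem}\label{lem:poisson}
Each $N^{i,i'}$ is a Poisson process of rate one. The process $\Pi$ is Poisson with
intensity $l^{-1}\sum_{v\in\partial B}\mu_{\rho(v)}(v)P_v(d\omega)\,dh$. Suppose that
some cells $U$ and some annuli $\{i<\rho<i+1\}$ are pairwise disjoint. Then the
corresponding processes $\Pi$, $N^{i,i+1}$ and $N^{i+1,i}$ are all independent.
\end{lem}
{\it Proof.}
Watch $X$ on the union of the boundaries, and regard each excursion as one marked
jump. The listed processes count disjoint classes of jumps. Their compensators are
$d\ip{\mu_i}{\ell_t}$ and $l^{-1}\mu_{\rho(v)}(v)P_v(d\omega)\,dA_t(v)$. Now apply the
time-change theorem \cite[Chapter 25]{Ka}: if a predictable map sends the compensator
of a marked point process, continuous in time, to a deterministic $\sigma$-finite
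measure, then it sends the process to a Poisson process with that intensity. \qed

At any time $t$,
\begin{equation}\label{eq:sandwich}
\begin{gathered}
\text{all paths of height less than $\textstyle\min_vA_t(v)$ have been completed,}\\
\text{and all paths begun have height at most $\textstyle\max_vA_t(v)$.}
\end{gathered}
\end{equation}
The measure $l^{-1}\mu_{\rho(v)}(v)$ is the equilibrium measure of $B$ in $U$. Hence
the paths of $\Pi(h)$ have expected total local time $h$ at each point of $B$.

\paragraph{The radial process.}
Under $\bP$, set
\[
Y_j:=\ip{\mu_j}{\ell_\sigma}^{1/2},\qquad Z_j:=Y_j-m_j,\qquad0\le j\le J.
\]
By time $\sigma$, each annulus is crossed inwards once more than outwards. So
$Y_{i+1}=\Phi_i(Y_i)$, where $\Phi_i(a)^2$ is the time of jump number
$N^{i,i+1}(a^2)+1$ of $N^{i+1,i}$. The random maps $\Phi_i$ are independent and
nondecreasing. Summing over the Poisson variable shows that $Y$ has transition density
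\begin{equation}\label{eq:bessel}
2a'e^{-a^2-a'^2}I_0(2aa'),
\end{equation}
where $I_0$ is the modified Bessel function. Thus $(Y_j)$ has the law of $(|W_j|)$,
where $W$ is a planar Brownian motion from $0$ with $E|W_t|^2=t$. This is the
classical Ray--Knight theorem.

\begin{lem}\label{lem:clock}
(Clock estimate) (i) Consider a cell of width $l$ centred at $o$, a boundary circle
$\Gamma_r$ of $U$, and the points $v$ of the adjacent circle of $\partial B$. Then
\[
\bP\Bigl[e^{cl}\max_v\bigl|\sqrt{A_\sigma(v)}-Y_r\bigr|>s\Bigm|\cN\Bigr]\le Ce^{-cs^2}.
\]
(ii) Consider a cell with any centre whose boundary levels are at least $J-k$, where
$k\ge1$. Let $h\ge0$ and $t:=\inf\{t':T_{t'}>h^2\}$. For any vertex $x$,
\[
P_x\Bigl[\max_v\bigl|\sqrt{A_t(v)}-h\bigr|>s\Bigr]\le Ce^{-cs^2/k^2}.
\]
\end{lem}

Lemmas \ref{lem:start}, \ref{lem:mix} and \ref{lem:clock} are proved in Appendix
\ref{app:B}, and the next lemma in Appendix \ref{app:C}. Put
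\[
f(j):=\bigl(1+j\wedge(J-j)\bigr)^{1/10},\qquad
\cB(s):=\{Z_j\ge-s-f(j)\text{ for all }j\},
\]
and write $\bP^z$ for the law of $Y$ given $Z_J=z$.

\begin{lem}\label{lem:barrier}
(Barrier estimate)
(i) $\bP^z[\cB(s)]\le Cs(s+z^+)/J$ for $s\ge1$.\\
(ii) If $0\le s\le J$ and $4s+C\le z\le aJ$, then
\[
\bP^z[Z_j\ge3f(j)+4sj/J,\ 1\le j\le J]\ge c_a(z-4s)/J .
\]
In the next two parts, $z\to\infty$ and $z/J\to0$ as $J\to\infty$.\\
(iii) For fixed $s\ge1$,
\[
\lim_{r\to\infty}\limsup_{J\to\infty}\frac Jz\,
\bP^z[\cB(s),\ Z_j\le s+f(j)\text{ for some }j\ge r]=0 .
\]
(iv) For a fixed integer $R\ge1$ and a fixed measurable $q:[0,\infty)\to[0,1]$, the
quantity $\frac Jz\bE^z[q(Y_R);\ Z_j\ge0,\ R\le j\le J]$ has a finite limit, which
does not depend on the sequence $z$.
\end{lem}

\section{Upper bound of cover time}\label{sec:upper}

In Sections \ref{sec:upper} and \ref{sec:lower} we fix $N$ and consider tori of side
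$n\le N$. Set
\[
\eps_N:=\min_{e^{j_0+1}\le n\le N}P_o[\sqrt{\cT_n}>m_J]>0,\qquad
D:=C_1\log^2(e/\eps_N),
\]
with $C_1$ large. We always assume $0\le z\le aJ$ for some fixed $a$. Constants may
depend on $a$, but never on $N$ or $D$.

For $j_0\le j\le J$, consider the cell $U_j:=\{|\rho-j|<1\}$,
$B_j:=\{|\rho-j|\le\frac12\}$, with Poisson process $\Pi_j$. Note that $B_J$ contains
the whole exterior of $\Gamma_J$. Let $V_j$ be the set of vertices with
$-\frac12\le\rho-j<\frac12$, and put
\[
\zeta_j:=\inf\{h\ge0:\ \Pi_j(h^2)\text{ visits every vertex of }V_j\}.
\]
For $j<J$, the law of $\zeta_j$ does not depend on $n$. By (\ref{eq:sandwich}),
\begin{equation}\label{eq:cover}
\{\zeta_j^2<\min_vA_t(v)\}\subset\{V_j\text{ is covered at time }t\}
\subset\{\zeta_j^2\le\max_vA_t(v)\},
\end{equation}
where the second inclusion requires $X_0\notin U_j$. Starting from $o$ and using Lemma
\ref{lem:clock}(ii), we get, for $j\in\{J-1,J\}$,
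\begin{align}
P[\zeta_j>m_J+2s]&\le P_o[\sqrt{\cT_n}>m_J+s]+Ce^{-cs^2},\label{eq:tr1}\\
P_o[\sqrt{\cT_n}\le m_J-2s]&\le P[\zeta_j\le m_J-s]+Ce^{-cs^2}.\label{eq:tr2}
\end{align}

\begin{lem}\label{lem:zeta}
For $j_0\le j\le\log N-1$ and $s\ge0$, we have $P[\zeta_j<m_j-s]\le2e^{-s/D}$.
\end{lem}
{\it Proof.}
Write $\eps=\eps_N$. Let $j_0\le i\le\log N-1$, and take the torus of side
$\lceil e^{i+1}\rceil$, so that $J=i+1$. Under $P_\up$, the last vertex is uniform and
independent of $\cT_n$. Since $|V_i|\ge cn^2$, with probability at least $c\eps$ the
set $V_i$ is not yet covered when $T_t=m_J^2$. By (\ref{eq:cover}) and Lemma
\ref{lem:clock}(ii),
\begin{equation}\label{eq:seed}
P\bigl[\zeta_i\ge m_i-C\sqrt{\log(e/\eps)}\,\bigr]\ge c\eps .
\end{equation}

It suffices to prove the bound $Ce^{-cs}$ for $C'\log^2(e/\eps)\le s\le m_j$, with
$C'$ large. Put $k:=\lfloor\sqrt s\rfloor$ and $M:=\lfloor e^k\rfloor$. Then
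$j-k\ge j_0$, and the interior of $B_j$ contains $M$ disjoint translates of $U_{j-k}$.
On the torus of side $\lceil e^{j+1}\rceil$, run $X$ from $o$ until
$T_t=(m_j-s/2)^2$. Except with probability $CMe^{-cs^2/k^2}\le Ce^{-cs}$, the square
roots of all clocks of these $M$ cells and of $U_j$ are within $s/4$ of $m_j-s/2$.

Suppose that this happens and that $\zeta_j<m_j-s$. Then $V_j$ is covered. So $M$
independent copies of $\zeta_{j-k}$ are all at most $m_j-s/4$. This is below the
threshold in (\ref{eq:seed}) for $i=j-k$, so the probability is at most
$(1-c\eps)^M\le e^{-s}$. \qed

We now work under $\bP$. Let $\cG_j$ be generated by the maps $\Phi_i$ with
$i\notin\{j-1,j\}$. By Lemma \ref{lem:poisson}, $\Pi_j$ is independent of $\cG_j$. Let
$\bar\ell_j$ be the average of $\ell_\sigma$ over $V_j$, and put
\[
\eta_j:=|Y_j-Y_{j-1}|\ \vee\ \max_{v\in\partial B_j}\bigl|\sqrt{A_\sigma(v)}-Y_j\bigr|
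\ \vee\ \bigl|\bar\ell_j^{\,1/2}-Y_j\bigr| .
\]
For $1\le j<j_0$ we keep only the first term.

\begin{lem}\label{lem:eta}
$\bP[\eta_j>s\mid\cG_j]\le Ce^{-cs^2}$.
\end{lem}
{\it Proof.}
The variable $Y_{j-1}$ is $\cG_j$-measurable. Given $\cG_j$, the next two steps of $Y$
are those of $|W|$, so they have Gaussian tails. Since $\cG_j\subset\cN$, Lemma
\ref{lem:clock}(i) then handles the second term.

For the third term, let $S_j(h)$ be the average over $V_j$ of the local times of
$\Pi_j(h)$. This is a compound Poisson process of mean $h$ and rate at most $4$,
independent of $\cG_j$. The average over $V_j$ of the Green function of $U_j$ is
bounded. So, by Kac's moment formula, the jumps of $S_j$ have uniformly exponential
tails. Chernoff's bound gives $P[|\sqrt{S_j(h)}-\sqrt h|>s]\le2e^{-cs^2}$ for every
$h$. Apply this with $\sqrt h=(Y_{j-1}\pm s)^+$, and use (\ref{eq:sandwich}). For
$j=J$ we must add the contribution of the path before it hits $\Gamma_{J-1}$. This is
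independent of $\cG_J$ and also has an exponential tail. \qed

The next lemma separates an unlikely event at one level from a barrier event. We write
$Y+k$ for $(Y_j+k)_{1\le j\le J}$.

\begin{lem}\label{lem:decouple}
(Decoupling) Let $F\subset[0,\infty)^J$ be an increasing Borel set. Let $E$ be an
event with $\bP[E\mid\cG_j]\le p$ a.s. Then
\[
\bP[E,\ Y\in F]\le C\sqrt p\,\sum_{k\ge1}e^{-ck^2}\,\bP[Y+k\in F].
\]
\end{lem}
{\it Proof.}
If $j=J$, ignore the coordinate $j+1$ below. Let $Y^{[k]}$ agree with $Y$ up to $j-1$,
equal $Y_{j-1}+k$ at $j$ and $j+1$, and continue by the maps
$\Phi_{j+1},\Phi_{j+2},\dots$. This sequence is $\cG_j$-measurable. Let $k^*$ be the
least positive integer with $Y_j\vee Y_{j+1}\le Y_{j-1}+k^*$. Then $Y\le Y^{[k^*]}$,
and
\[
\bP[E,\ k^*=k\mid\cG_j]\le p\wedge Ce^{-ck^2}\le C\sqrt p\,e^{-ck^2/2}.
\]
It remains to bound $\bP[Y^{[k]}\in F]$. Since $|u+k+W|\le|u+W|+k$, it is at most
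$\bP[Y^{[0]}+k\in F]$. Given $\cG_j$, with probability at least $1/4$ we have
$Y_j\wedge Y_{j+1}\ge Y_{j-1}$, and then $Y\ge Y^{[0]}$. Hence
$\bP[Y^{[0]}+k\in F]\le4\bP[Y+k\in F]$. \qed

Let $\vartheta_j:=(m_j-\zeta_j)^+$ for $j_0\le j<J$, and $\vartheta_j:=0$ otherwise.
Define $\Xi$ and $\Theta$ as the least positive integers such that
\[
\eta_j\le\Xi+\sqrt{f(j)},\qquad\vartheta_j\le\Theta+\sqrt{f(j)}\qquad\text{for all }j.
\]
For $w\ge0$, put
\[
\cH'(w):=\{Y_J\ge y-w-\Xi^{3/2}\},\qquad
\cH(w):=\cH'(w)\cap\cB\bigl(w+(\Xi+\Theta)^3\bigr).
\]

\begin{lem}\label{lem:master}
For $u,v,w\ge0$,
\[
\bP[\cH(w),\ \Xi\ge u,\ \Theta\ge v]\le CD^Ce^{Cw-cu^2-cv/D}\,Q .
\]
The same holds for $\cH'(w)$, with $e^{-y^2/J}$ in place of $Q$.
\end{lem}
{\it Proof.}
The variable $Y_J^2$ is exponential with mean $J$, and $y\asymp J$. Integrating Lemma
\ref{lem:barrier}(i) therefore gives
\begin{equation}\label{eq:integrated}
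\bP[\cB(s),\ Y_J\ge y-w']\le Cs^2e^{Cw'}Q,\qquad s\ge1,\ w'\ge0 .
\end{equation}
Fix positive integers $u,v$. Take $s=w+(u+v)^3$ and $w'=w+u^{3/2}$, and write the
event in (\ref{eq:integrated}) as $\{Y\in F\}$. It contains
$\cH(w)\cap\{\Xi=u,\Theta=v\}$. By (\ref{eq:integrated}), the sum in Lemma
\ref{lem:decouple} is at most $Cs^2e^{Cw'}Q$.

If $\Xi=u\ge2$, then $\eta_j>u-1+\sqrt{f(j)}$ for some $j$. Summing over $j$ with
Lemmas \ref{lem:eta} and \ref{lem:decouple} gives
\[
\bP[Y\in F,\ \Xi=u]\le Ce^{-cu^2}s^2e^{Cw'}Q .
\]
Next, $\vartheta_j$ is independent of $\cG_j$, and $P[\vartheta_j>t]\le2e^{-t/D}$ by
Lemma \ref{lem:zeta}. Also $\sum_je^{-\sqrt{f(j)}/(2D)}\le CD^{20}$. So in the same way
\[
\bP[Y\in F,\ \Theta=v]\le CD^{20}e^{-v/(2D)}s^2e^{Cw'}Q .
\]
For $u=1$ or $v=1$, the respective bound follows from (\ref{eq:integrated}). Take the
geometric mean of the two bounds, and sum over $u$ and $v$. For $\cH'(w)$, replace
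(\ref{eq:integrated}) by $\bP[Y_J\ge y-w']\le e^{Cw'}e^{-y^2/J}$. \qed

We now relate $T$ and $\cL$ to $Y$. Put $\up_j:=\up(V_j)\le Ce^{-2(J-j)}$. Then
$T=\sum_j\up_j\bar\ell_j+T^0$, where $T^0$ comes from the boundedly many vertices with
$\rho<j_0-\frac12$. The variable $n^2T^0$ has a uniformly exponential tail, while
$Q\ge n^{-C}$. In all upper bounds we may therefore discard the event $\{T^0>1/n\}$,
and we do so. By the definition of $\Xi$,
\begin{equation}\label{eq:top}
|Y_{J-i}-Y_J|\vee\bigl|\bar\ell_{J-i}^{\,1/2}-Y_J\bigr|\le(i+1)(\Xi+i+1).
\end{equation}
The triangle inequality in $\ell^2((\up_j))$ then gives
\begin{equation}\label{eq:time}
\sqrt T\le Y_J+C\Xi .
\end{equation}
By (\ref{eq:cover}), if $j_0\le j<J$ and $V_j$ is covered at time $\sigma$, then
\begin{equation}\label{eq:necessary}
Z_j\ge-\eta_j-\vartheta_j\ge-\Xi-\Theta-1-f(j).
\end{equation}
Also $Z_j\ge-C$ for $j<j_0$, and $Z_J\ge Z_{J-1}-\eta_J-2$. Hence
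\begin{equation}\label{eq:LB}
\cL\subset\cB\bigl(C+(\Xi+\Theta)^3\bigr).
\end{equation}
So $\cL\cap\{T>y^2\}\subset\cH(C)$, and Lemma \ref{lem:master} yields
\begin{equation}\label{eq:upper}
\bP[\cL,\ T>y^2]\le CD^CQ .
\end{equation}

By (\ref{eq:root}) and Lemma \ref{lem:start}, it follows that
$P_o[\sqrt{\cT_n}>m_J+s]\le CD^Ce^{-cs}$ for $0\le s\le J$. Dropping $\cL$ from
(\ref{eq:root}) and using Lemma \ref{lem:spec}(iii) gives the bound $CJe^{-cs}$ for
all $s\ge0$. For $s\ge J$, this is at most $Ce^{-cs/2}$. Now apply (\ref{eq:tr1}), on
the torus of side $\lceil e^{j+1}\rceil$ if $j<J$. We obtain
\begin{equation}\label{eq:zetaup}
P[\zeta_j>m_j+s]\le C\,(j\wedge D^C)\,e^{-cs},\qquad j_0\le j\le J,\ s\ge0 .
\end{equation}

\section{Lower bound of cover time}\label{sec:lower}

\begin{lem}\label{lem:lower}
If $J\ge C\log D$, then $\bP[\cL,\ T>y^2]\ge cD^{-C}Q$.
\end{lem}
{\it Proof.}
We choose three large constants: first $C_2$, and then $C_3$ and an integer $R$. Let
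$s:=C_3\log D$. We may assume that $J\ge s\vee2R$. Put
$s_j:=\sqrt{f(j)}+s1_{\{j\ge J/2\}}$, and consider the increasing event
\[
\{Y\in F\}:=\{Z_j\ge3f(j)+4sj/J\text{ for }1\le j\le J,\ \ Z_J\ge z+C_2s\}.
\]
Integrating Lemma \ref{lem:barrier}(ii) over $Z_J\in[z+C_2s,z+C_2s+1]$ gives
\[
\bP[Y\in F]\ge cQ(z+C_2s)\ge cD^{-C}Q(z).
\]
By (\ref{eq:integrated}), $\bP[Y+k\in F]\le Ck^2e^{Ck}Q(z+C_2s)$. So Lemma
\ref{lem:decouple} shows that $\bP[E\mid Y\in F]\le C\sqrt p$ whenever
$\bP[E\mid\cG_j]\le p$, with $C$ independent of $C_3$ and $R$.

By Lemma \ref{lem:eta} and (\ref{eq:zetaup}), the probability given $Y\in F$ that
$\eta_j\vee(\zeta_j-m_j)>s_j$ for some $j\ge R$ is thus at most
\[
C\sum_{R\le j<J/2}\sqrt j\,e^{-c\sqrt{f(j)}}
+CD^Ce^{-cs}\sum_{j\ge J/2}e^{-c\sqrt{f(j)}} .
\]
This is at most $1/2$ if $R$ and $C_3$ are large. On the rest of $\{Y\in F\}$, we have
$Y_j-\eta_j>m_j+s_j\ge\zeta_j$ for all $j\ge R$. By (\ref{eq:cover}), all these $V_j$
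are covered. Keeping only the levels $j\ge J/2$ in $T$, we also get
$\sqrt T\ge(1-C/n)Y_J-Cs>y$, if $C_2$ is large. So the event
\[
E':=\{T>y^2,\ V_j\text{ is covered at time $\sigma$ for all }j\ge R\}
\]
has probability at least $cD^{-C}Q$.

Consider the first time $t$ at which $X$ is at a neighbour of $o$, all $V_j$ with
$j\ge R$ are covered, and $T_t\ge y^2$. On $E'$, this stopping time precedes $\sigma$.
From there, with probability at least $c_R>0$, the walk visits the boundedly many
remaining vertices before $o$. \qed

{\it Proof of Proposition \ref{prop:main}(i).}
Take $z=0$ in Lemma \ref{lem:lower}. With (\ref{eq:root}) and Lemma \ref{lem:start},
this gives $P_o[\sqrt{\cT_n}>m_J]\ge cD^{-C}$ when $J\ge C\log D$. For smaller $J$,
the same probability is at least $P_\up[T>m_J^2]\ge ce^{-CJ}\ge cD^{-C}$. Minimizing
over $n\le N$, we obtain
\[
\eps_N\ge c\,\bigl(\log(e/\eps_N)\bigr)^{-C}.
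\]
Since $\eps(\log(e/\eps))^C\to0$ as $\eps\downarrow0$, this forces $\inf_N\eps_N>0$.
Thus $D$ is bounded uniformly in $N$. The claim now follows from (\ref{eq:tr2}) and
Lemma \ref{lem:zeta}. \qed

We record two consequences. By (\ref{eq:upper}), Lemma \ref{lem:lower} and Lemmas
\ref{lem:spec}(iii) and \ref{lem:start}, for large $n$ and $0\le z\le aJ$,
\begin{equation}\label{eq:order}
\bP[\cL,\ T>y^2]\asymp Q,\qquad\bP[T>y^2]\asymp e^{-y^2/J}.
\end{equation}
Also, from now on we enlarge $\vartheta_j$ to $\vartheta_j\vee(\zeta_j-m_j)$ for
$j_0\le j\le J$, and redefine $\Theta$ accordingly. By (\ref{eq:zetaup}), these
variables still have uniformly exponential tails. So Lemma \ref{lem:master} remains
true, with $D$ a constant.

\section{Exact asymptotics}\label{sec:exact}

Here we prove Proposition \ref{prop:main}(ii) and (iii). Assume that $z\to\infty$ and
$z/J\to b$. We first replace $T$ by a variable that depends only on the outermost
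levels. We then replace $\cL$ by an event that depends only on $Y$ and the innermost
levels.

Fix a large integer $K$, and put $L:=J-2K$. Consider the cell $U=\{\rho>L\}$,
$B=\{\rho\ge J-K-\frac12\}$, with Poisson process $\Pi^{\rm out}$. Let $S(h)$ be the
average, over the vertices of $B$, of the local times of $\Pi^{\rm out}(h)$. Set
\[
T':=S(Y_L^2),\qquad\cW:=\{|Y_L-y|\le K^3\}.
\]
Enlarge $\eta_J$ so that it also dominates $e^{cK}\max_v|\sqrt{A_\sigma(v)}-Y_L|$ for
this cell. By Lemma \ref{lem:clock}(i), Lemmas \ref{lem:eta} and \ref{lem:master}
still hold, with constants independent of $K$. By (\ref{eq:top}) and (\ref{eq:LB}),
\begin{equation}\label{eq:WH}
\cW\subset\cH'(CK^3),\qquad\cL\cap\cW\subset\cH(CK^3).
\end{equation}

\begin{lem}\label{lem:out}
There are $\delta_K\to0$ such that, for each large $K$ and all large $n$,
\[
\bP[\cL,\ T>y^2,\ \cW^c]+\bP\bigl[\cL,\ \cW,\ |\sqrt T-\sqrt{T'}|>\delta_K\bigr]
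\le\delta_KQ .
\]
The same holds with $\cL$ deleted and $Q$ replaced by $e^{-y^2/J}$.
\end{lem}
{\it Proof.}
We treat the version with $\cL$. The other uses $\cH'$ in place of $\cH$.

In the first probability, the part with $\Xi>K$ is at most $Ce^{-cK^2}Q$, by Lemma
\ref{lem:master}. If $\Xi\le K$ and $T>y^2$, then (\ref{eq:time}) and (\ref{eq:top})
give $Y_J\ge y-CK$ and $|Y_L-Y_J|\le CK^2$. So $\cW^c$ forces $Y_J\ge y+K$. By
(\ref{eq:LB}) and Lemma \ref{lem:master} at $z+K$, this part is at most
$CQ(z+K)\le CKe^{-K}Q$.

In the second probability, the part with $\Xi>K^2$ is at most $Ce^{CK^3-cK^4}Q$, by
(\ref{eq:WH}). Suppose that $\Xi\le K^2$, and put $\delta:=3K^2e^{-cK}$. Let
$\bar\ell$ be the average of $\ell_\sigma$ over the vertices of $B$. Let $\ell^0$ be
the part of $\bar\ell$ collected before $X$ hits $\Gamma_L$. By (\ref{eq:sandwich}),
\[
S((Y_L-\delta)^2)\le\bar\ell\le S((Y_L+\delta)^2)+\ell^0 .
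\]
The pair $(S,\ell^0)$ is independent of $Y_L$, and $Y_L\asymp J$ on $\cW$. Both
$\ell^0$ and the jumps of $S$ have exponential tails, with constants depending only on
$K$. Hence, given $Y_L$, except with probability $C_Ke^{-c_KJ}$, the two bounds above
differ by at most $5\delta Y_L$, and $T'\ge Y_L^2/4$. The exception contributes
$o(Q)$, because $\bP[\cW]\le C_Ke^{-y^2/J}$. Outside it,
$|\bar\ell^{\,1/2}-\sqrt{T'}|\le10\delta$. Finally, (\ref{eq:top}) gives
\[
|\sqrt T-\bar\ell^{\,1/2}|
\le\Bigl(\sum_{j<J-K}\up_j\bigl(\bar\ell_j^{\,1/2}-\bar\ell^{\,1/2}\bigr)^2\Bigr)^{1/2}
+o(1)\le CK^3e^{-K}+o(1).
\]
This proves the lemma. \qed

Next take large integers $r\le R$, with $r=R$ if $b=0$. Put
$R':=R+\lceil(\log R)^2\rceil$. Consider the cell $U=\{\rho<R'\}$,
$B=\{\rho\le R+\frac12\}$, and let $l$ be its width. By Lemma \ref{lem:mix}, we have
$g\ge1-\epsilon_R$ on $\partial U\times\partial B$, where
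$\epsilon_R:=Ce^{-c(\log R)^2}$. Declare an excursion that leaves $\partial U$ at $u$
and enters $B$ at $v$ to be \emph{regular} with probability $(1-\epsilon_R)/g(u,v)$,
using an independent coin.

We apply the proof of Lemma \ref{lem:poisson} with the single clock
$\ip{\mu_{R'}}{\ell_t}$. The regular excursions form a Poisson process of intensity
$(1-\epsilon_R)l^{-1}P_{\mu_{R+1/2}}(d\omega)\,dh$. The irregular ones arrive
independently at rate $\epsilon_R/l$. An excursion of either kind hits $o$ with
probability $l/R'$, wherever it enters $B$. Call \emph{inner data} the regular
excursions, together with the arrival times of the irregular ones and the record of
which of these hit $o$. The inner data determine $Y_{R'}$, and their law does not
depend on $n$. They are independent of $(\Phi_i)_{i\ge R'}$. Also, the inner data,
$(\Phi_i)_{R'\le i<L}$ and $\Pi^{\rm out}$ are mutually independent.

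Let $\cI$ be the event that no irregular excursion occurs up to time $\sigma$. Then
\begin{equation}\label{eq:irr}
\bP[\cI^c\mid(Y_j)_{j\ge R'}]\le\epsilon_R(1+Y_{R'}^2).
\end{equation}
Let $\cL_r$ be the event that all vertices with $\rho<r+\frac12$ are visited by time
$\sigma$. Set
\[
\cA:=\cL_r\cap\cI\cap\{Z_j\ge0,\ R'\le j\le L\},\qquad
q(u):=\bP[\cL_r\cap\cI\mid Y_{R'}=u].
\]
The event $\cL_r\cap\cI$ is determined by the inner data. So $q$ does not depend on
$n$, and
\begin{equation}\label{eq:factor}
\bP[\cA\mid Y_L,\Pi^{\rm out}]=G(Y_L)
:=\bE\bigl[q(Y_{R'});\ Z_j\ge0,\ R'\le j\le L\bigm|Y_L\bigr].
\end{equation}

\begin{lem}\label{lem:in}
Fix $K$ and $\eps>0$. If $r$ is large enough, then for every admissible $R$ and all
large $n$, we have $\bP[\cW\cap(\cL\triangle\cA)]\le3\eps Q$.
\end{lem}
{\it Proof.}
Let $\cE:=\cW\cap(\cL\cup\cA)$. If $b=0$, then $\cE\subset\cH(C_K)$ with $C_K$
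independent of $R$. For $\cL\cap\cW$ this is (\ref{eq:WH}). On $\cA\cap\cW$, use
(\ref{eq:necessary}) for $j\le R$, the increment bounds $\eta_j$ for $j>L$, and
\[
Z_j\ge-(R'-R)\bigl(\Xi+\sqrt{f(R')}\bigr)\ge-C-\Xi^2-f(j)\qquad\text{for }R<j<R'.
\]
If $b>0$, then $\cE\subset\cH'(C_K)$ and $Q\asymp e^{-y^2/J}$. In either case, Lemma
\ref{lem:master} provides $s$, independent of $r$ and $R$, such that
$\bP[\cE,\ \Xi\vee\Theta>s]\le\eps Q$.

There is $s'=s'(K,s)\ge2s+1$ such that, on $\cE\cap\{\Xi\vee\Theta\le s\}$, we have
$|Y_J-y|\le s'$ and, if $b=0$, the event $\cB(s')$ holds. We claim that for large $r$,
after removing a further event of probability at most $\eps Q$,
\begin{equation}\label{eq:repel}
Z_j>s'+f(j)\qquad\text{for all }j\ge r .
\end{equation}
If $b=0$, this is Lemma \ref{lem:barrier}(iii), integrated over $Y_J$. If $b>0$, note
that given $Y_J$ we may write
\begin{equation}\label{eq:bridge}
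Y_j=|jY_J/J+W^\circ_j|,
\end{equation}
where $W^\circ$ is a planar Brownian bridge from $0$ to $0$. Since
$Y_J/J\to\sqrt2+b$, the conditional probability that (\ref{eq:repel}) fails at $j$ is
at most $Ce^{-cj}$. This proves the claim.

Now (\ref{eq:repel}) gives $Y_j-\eta_j>\zeta_j$, so $V_j$ is covered for every
$j\ge r$. As $\cL_r$ holds on $\cE$, the event $\cL$ holds. So does $\cA$, unless
$\cI$ fails. In that last case we have $Y_{R'}\le R'(s+R')$, $Y_J\ge y-s'$, and
$Z_j\ge0$ for all $j\ge R'$. The last condition implies $\cB(2R')$. By (\ref{eq:irr})
and (\ref{eq:integrated}), this case has probability at most $C_{s'}\epsilon_RR^6Q$,
which is at most $\eps Q$ for large $r$. \qed

\begin{lem}\label{lem:RI}
Let $\alpha>1$. If $r$ is fixed, $R\to\infty$ and $u/R'\to\sqrt{2\alpha}$, then $q(u)$
tends to a limit $\theta_r(\alpha)$. Moreover, $\theta_r(\alpha)\to\theta(\alpha)$ as
$r\to\infty$.
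\end{lem}
{\it Proof.}
Condition on $Y_{R'}=u$. By (\ref{eq:irr}), irregular excursions can be ignored. There
remain two independent objects. One is the Poisson family of regular excursions that
avoid $o$, up to clock value $u^2$. The other is one excursion conditioned to hit $o$.

For finite $A\ni o$, let $\mathcal C(A)$ be the effective conductance between $A$ and
$\Gamma_{R'}$. The Poisson family misses $A$ with probability
\[
\exp\bigl\{-(1-\epsilon_R)\,u^2\,(\mathcal C(A)-1/R')\bigr\}.
\]
The function $\sum_{v\in A}\mathrm{hm}_A(v)\rho(\cdot-v)-\frac\pi2\mathrm{cap}(A)$
vanishes on $A$, is harmonic elsewhere, and has unit flux
\cite[Section 6.6]{LL}. On $\Gamma_{R'}$ it equals
$R'-\frac\pi2\mathrm{cap}(A)+o(1)$. By the maximum principle, so does
$1/\mathcal C(A)$. Hence the displayed probability tends to
$e^{-\pi\alpha\,\mathrm{cap}(A)}$. By (\ref{eq:RI}), the set missed by the family
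converges locally in law to $\cV^\alpha$.

By Lemma \ref{lem:mix}, the last excursion enters $\Gamma_{r+1/2}$ with asymptotic law
$\mu_{r+1/2}$, as does a walk coming from infinity. From then on it is conditioned on
an event of probability tending to one. For finite $A$, let $p_A(v)$ be the
probability that $v$ is the last point of $A$ reached by a walk from infinity. We have
shown that $q(u)$ tends to $\theta_r(\alpha):=E[p_{A_r}(o)]$, where
$A_r:=\cV^\alpha\cap\{\rho<r+\frac12\}$. Since $\cV^\alpha$ is finite,
\[
\lim_{r\to\infty}\theta_r(\alpha)=\sum_{A\ni o}P[\cV^\alpha=A]\,p_A(o).
\]
Capacity is translation invariant. So, by inclusion--exclusion in (\ref{eq:RI}), the
$|A|$ sets $A-v$ with $v\in A$ are equally likely values of $\cV^\alpha$. Also
$\sum_{v\in A}p_{A-v}(o)=\sum_{v\in A}p_A(v)=1$. Hence the sum equals
$\sum_AP[\cV^\alpha=A]/|A|=\theta(\alpha)$. \qed

{\it Proof of Proposition \ref{prop:main}(ii) and (iii).}
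Fix $K$ and $\eps$. We can choose $r$ and $R$ so that Lemma \ref{lem:in} applies and,
for large $n$,
\begin{equation}\label{eq:G}
|G(Y_L)J/z-\tilde\chi|\le\eps\qquad\text{on }\cW,
\end{equation}
where $\tilde\chi$ does not depend on $n$. If $b=0$, this is Lemma
\ref{lem:barrier}(iv) with $L$ in place of $J$, since $Z_L=z+O(K^3)$ on $\cW$. If
$b>0$, we can take $\tilde\chi=\theta(\alpha)/b$. Indeed, use (\ref{eq:bridge}) with
$L$ in place of $J$, and let $n\to\infty$ and then $R\to\infty$. The barrier condition
in (\ref{eq:factor}) holds with probability tending to one, and
$Y_{R'}/R'\to\sqrt{2\alpha}$ in probability. So Lemma \ref{lem:RI} applies.

Put $E_\pm:=\cW\cap\{\sqrt{T'}>y\pm\delta_K\}$. By Lemma \ref{lem:out},
\[
\bP[\cL\cap E_+]-\delta_KQ\le\bP[\cL,\ T>y^2]\le\bP[\cL\cap E_-]+\delta_KQ .
\]
The version of that lemma without $\cL$, applied also at $y+2\delta_K$, gives
\[
\bP[E_\pm]=(1+O(\delta_K))\,\bP[T>y^2],
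\]
in view of Lemmas \ref{lem:spec}(iii) and \ref{lem:start}. The events $E_\pm$ are
determined by $(Y_L,\Pi^{\rm out})$. So Lemma \ref{lem:in}, (\ref{eq:factor}) and
(\ref{eq:G}) give $\bP[\cL\cap E_\pm]=\tilde\chi\,(z/J)\,\bP[E_\pm]+O(\eps Q)$.
Therefore, for large $n$,
\[
\frac Jz\,\bP[\cL\mid T>y^2]=(1+O(\delta_K))\,\tilde\chi+O(\eps+\delta_K),
\]
with constants independent of $K$ and $\eps$. By (\ref{eq:order}), the left side stays
between positive constants. As $K$ and $\eps$ are arbitrary, it converges to a limit
in $(0,\infty)$, which is $\theta(\alpha)/b$ if $b>0$. Interleaving two sequences $z$
shows that the limit depends only on $b$. Lemma \ref{lem:start} transfers the result
to $P_\up$. \qed

\section{Point probabilities}\label{sec:point}

We return to discrete time, and write $\lambda=\lambda_n$. For $k\ge1$, set
\[
F_k(v):=P_v[H_o=\tau_n=k],\qquad
p_n(k):=\frac{\sum_v\psi(v)F_k(v)}{n^2(1-\lambda)\lambda^{k-1}} .
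\]

\begin{lem}\label{lem:mono}
The sequence $p_n(k)$ is nondecreasing in $k$ and at most $1$. Uniformly in
$k\ge n^2(\log n)^2$,
\begin{equation}\label{eq:point}
P_o[\tau_n=k]=n^2(1-\lambda)\lambda^k
\Bigl\{(1+o(1))\,p_n(k)+O\bigl(e^{-2\sqrt{\log n}}\bigr)\Bigr\}.
\end{equation}
For all $k\ge1$,
\begin{equation}\label{eq:crude}
b_nP_o[\tau_n=k]\le C(\log n)\,P_o[k\le\tau_n\le k+b_n].
\end{equation}
\end{lem}
{\it Proof.}
As in (\ref{eq:root}), $P_o[\tau_n=k]=\sum_vF_k(v)$. If a path reaches $o$ last, it
still does so after we attach one step, from a vertex $v\ne o$, at its beginning.
Hence $F_{k+1}(v)\ge\frac14\sum_{w\sim v}F_k(w)$ for $v\ne o$. Pairing with $\psi$
gives
\begin{equation}\label{eq:mono}
\sum_v\psi(v)F_{k+1}(v)\ge\lambda\sum_v\psi(v)F_k(v),
\end{equation}
so $p_n$ is nondecreasing. The denominator of $p_n(k)$ equals
$\sum_v\psi(v)P_v[H_o=k]$, so $p_n\le1$.

For (\ref{eq:point}), use Lemma \ref{lem:spec}(i) when
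$d(o,v)\ge ne^{-\sqrt{\log n}}$, and Lemma \ref{lem:spec}(ii) for the other $v$.
Finally, Lemma \ref{lem:spec}(i) and (\ref{eq:mono}) give
$P_o[\tau_n=k]\le C(\log n)P_o[\tau_n=k+i]$ for $0\le i\le b_n$. Summing over $i$
yields (\ref{eq:crude}). \qed

{\it Proof of Theorem \ref{thm:tail}.}
Proposition \ref{prop:main}(ii) holds along every admissible sequence $z$. A diagonal
argument therefore shows that $\chi$ is continuous on $[0,\infty)$. By part (iii),
$\theta$ is continuous and $c_\star=\chi(0)/\sqrt2$.

Passing to subsequences, we may assume that $1+x/(2\log n)\to\alpha\in[1,\infty]$.
Suppose first that $\alpha<\infty$. The variable $\frac2\pi n^2\cT_n$ is a sum of
$\tau_n$ independent standard exponentials. A sum of $k=O(n^2(\log n)^2)$ such
variables differs from $k$ by more than $n^{3/2}$ with probability at most
$e^{-\sqrt n}$. So it suffices to evaluate $P_o[\cT_n>y^2]$ when
$\frac2\pi n^2y^2=k+O(n^{3/2})$. In that case $z\to\infty$ and
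$z/J\to\sqrt{2\alpha}-\sqrt2$. If $\alpha=1$, then also $z\sim x/(2\sqrt2)$. Lemma
\ref{lem:spec}(iii) gives $P_\up[T>y^2]\sim\lambda^k$. Now (\ref{eq:root}) and
Proposition \ref{prop:main} give the first relation in (\ref{eq:main}).

Write $\bar\theta:=\theta(1+x/(2\log n))$, and note that $\bar\theta\ge c/\log n$.
Applying the first relation at $k$ and at $k+\lfloor b_n\rfloor$ gives
\[
P_o[k<\tau_n\le k+b_n]\sim(1-e^{-1})\,n^2\lambda^k\,\bar\theta .
\]
Compare this with the sum of (\ref{eq:point}) over the same range. Since $p_n$ is
nondecreasing, $p_n(k)\le(1+o(1))\bar\theta$. The range $(k-b_n,k]$ gives the reverse
inequality. Thus $p_n(k)\sim\bar\theta$, and (\ref{eq:point}) yields the second
relation in (\ref{eq:main}).

If $\alpha=\infty$, monotonicity gives $\liminf p_n(k)\ge\theta(\alpha')$ for every
finite $\alpha'>1$. So $p_n(k')\to1$ uniformly in $k'\ge k$. Both relations follow
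from (\ref{eq:point}).

Finally, if $x=o(\log n)$, then (\ref{eq:gamma}) gives
\begin{equation}\label{eq:first}
n^2\lambda^k\sim e^{2\gamma}(\log n)\,e^{-x},
\end{equation}
and (\ref{eq:moderate}) follows. \qed

{\it Proof of Theorem \ref{thm:llt}.}
Define a nondecreasing step function $h_n$ by
$h_n(x_n(k)):=e^{2\gamma}(\log n)p_n(k)$. By (\ref{eq:point}) and (\ref{eq:first}),
uniformly for bounded $x=x_n(k)$,
\[
b_nP_o[\tau_n=k]=(1+o(1))\,e^{-x}h_n(x)+o(1).
\]
So (\ref{eq:zhou}) gives $\int_Ie^{-x}h_n(x)\,dx\to\int_I\phi(x)\,dx$ for every
bounded interval $I$. Since $h_n$ is monotone and $\phi$ is continuous,
$h_n(x)\to e^x\phi(x)$ locally uniformly. This proves (\ref{eq:llt}) on bounded ranges
of $x$.

Note that $\phi(x)\to0$ as $|x|\to\infty$. If $x\ge-\sqrt{\log n}$, the additive error
in (\ref{eq:point}) is $o(1/b_n)$. Monotonicity of $p_n$ then gives
\[
b_nP_o[\tau_n=k]\le CP_o[k\le\tau_n\le k+b_n]+o(1),
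\]
which is small for large $|x|$ by tightness. If $x<-\sqrt{\log n}$, then
(\ref{eq:crude}) and Proposition \ref{prop:main}(i) bound the left side by
$C(\log n)e^{-c\sqrt{\log n}}$. This proves (\ref{eq:llt}).

Let $x_i\to\infty$. Choose $n_i$ so large that $x_i/\log n_i\to0$ and
$b_{n_i}P_o[\tau_{n_i}=k_i]\sim\phi(x_i)$, where $k_i$ is the integer for which
$x_{n_i}(k_i)$ is closest to $x_i$. Theorem \ref{thm:tail} then shows that
$\phi(x)\sim\frac12c_\star e^{2\gamma}xe^{-x}$ as $x\to\infty$, which is
(\ref{eq:kappa}). Combining this with Theorem \ref{thm:tail} and the locally uniform
convergence gives the statement about the ratio. \qed

\appendix

\section{Hitting time of the origin}\label{app:A}

{\it Proof of Lemma \ref{lem:spec}.}
Let $\beta_\xi:=(\cos\xi_1+\cos\xi_2)/2$. All sums below run over nonzero
$\xi\in\frac{2\pi}n\mathbb Z_n^2$. We use the classical formulas
\begin{align*}
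E_\up H_o&=\sum_\xi\frac1{1-\beta_\xi}=\frac2\pi n^2(\log n+\gamma+o(1)),\\
E_vH_o&=\sum_\xi\frac{1-\cos(\xi\cdot v)}{1-\beta_\xi}
=\frac2\pi n^2(\log d(o,v)+O(1)),\qquad v\ne o .
\end{align*}
The first is due to Montroll \cite{Mo}, and it defines $\gamma$. We also use the
bounds $E_vH_o\ge cn^2$, $1-\beta_\xi\ge cn^{-2}$ and
$\sum_\xi(1-\beta_\xi)^{-2}\le Cn^4$.

The equation $(1-\lambda)\sum_\xi(\lambda-\beta_\xi)^{-1}=1$ has a unique root
$\lambda\in(\max_\xi\beta_\xi,1)$, and $1-\lambda\le1/E_\up H_o$. The function
\[
v\mapsto(1-\lambda)\sum_\xi\frac{1-\cos(\xi\cdot v)}{\lambda-\beta_\xi}
\]
vanishes at $o$, is positive elsewhere, and has mean one. It satisfies the eigenvalue
equation away from $o$. By the Perron--Frobenius theorem, it equals $\psi$, and
$\lambda=\lambda_n$. Replacing $\lambda$ by $1$ in the denominators gives
\[
(1-\lambda)^{-1}=E_\up H_o+O(n^2/\log n),\qquad
\psi(v)=(1+O(1/\log n))(1-\lambda)E_vH_o .
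\]
This proves (\ref{eq:gamma}) and (i).

By interlacing, every eigenvalue of the killed walk other than $\pm\lambda$ has
modulus at most $1-cn^{-2}$. The eigenvalue $-\lambda$ occurs only for even $n$, and
its eigenfunction has modulus $\psi$. Expand $v\mapsto P_v[H_o=1]$ in eigenfunctions.
Its pairing with $\psi$ is $n^2(1-\lambda)$, so
\[
P_v[H_o=k]\le C(1-\lambda)\lambda^{k-1}+(1-cn^{-2})^{k-1}.
\]
This gives (ii). Finally, $P_\up[T>t]$ is a combination of exponentials in $t$, with
nonnegative weights of total at most one. The slowest exponential is the one in (iii),
and its weight is $1/\ip\up{\psi^2}\ge1/\max\psi=1-o(1)$. \qed

\section{Proofs of Lemmas \ref{lem:start}, \ref{lem:mix} and \ref{lem:clock}}
\label{app:B}

{\it Proof of Lemma \ref{lem:mix}.}
Since $\rho$ is harmonic, the exit from $\Gamma_s$ takes place on either side with
probability $1/2$. So $\ip{\mu_r}{\varphi_w}=1$. The strong Markov property at
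$\Gamma_s$, for excursions from $v$, gives (\ref{eq:gphi}).

Fix $u$, and let $h(w)$ be the probability of leaving the annulus at $u$ when starting
from $w$. By (\ref{eq:mu}) and Green's identity, $t\mapsto\ip{\mu_t}{h}$ is affine
between $r$ and $r'$. Its values at the two ends are $\mu_r(u)$ and $0$. Hence
$\ip{\mu_s}{h}=\mu_r(u)/2$, and the Harnack inequality along $\Gamma_s$ gives
$c\le\varphi_w(u)\le C$.

In the same way, $h\le C\mu_r(u)$ on every circle at least one level away from both
ends. Let $O(t)$ be the oscillation of $h$ on $\Gamma_t$. By the bound just proved,
the exit law of $\{|\rho-t|<1\}$ from any point of $\Gamma_t$ dominates
$c(\mu_{t-1}+\mu_{t+1})$. It also gives mass $1/2$ to each side. Therefore
$O(t)\le(1-c)\,(O(t-1)\vee O(t+1))$. Iteration gives
$O(s)\le Ce^{-c|r-r'|}\mu_r(u)$. \qed

{\it Proof of Lemma \ref{lem:clock}.}
Put $a_w:=\sum_u\mu_r(u)\varphi_w(u)\ell_t(u)$, for $w$ on the circle $\Gamma_{\bar r}$
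midway between $\Gamma_r$ and $\partial B$. By (\ref{eq:gphi}), $A_t(v)$ is an average
of the $a_w$, with weights at most $C\mu_{\bar r}(w)$. So, for any $h\ge0$,
\[
\max_v\bigl(\sqrt{A_t(v)}-h\bigr)^2\le C\sum_w\mu_{\bar r}(w)\bigl(\sqrt{a_w}-h\bigr)^2 .
\]
By Jensen's inequality for the exponential, it suffices to prove the two tail bounds
for a single $a_w$.

(i) Watch $X$ on $\Gamma_0\cup\dots\cup\Gamma_J$, with the clock
$\sum_i\ip{\mu_i}{\ell_t}$. From any position, it moves to each neighbouring level at
rate one. So the level is an autonomous Markov chain, and it generates $\cN$. Given
$\cN$, the position is an inhomogeneous Markov chain. On level $i$ it jumps with rates
$\mathsf c(u,v)/\mu_i(u)$, which are reversible for $\mu_i$. At a change of level from
$i$ to $i'$ it uses the kernel $g(u,v)\mu_{i'}(v)$, which maps $\mu_i$ to $\mu_{i'}$.

Consider the excursions from $\Gamma_r$ that reach $\Gamma_{r-1/2}$ and return before
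hitting $\Gamma_{r-1}$. By Lemma \ref{lem:mix}, they show that
\begin{equation}\label{eq:doeblin}
\mathsf c(u,v)\ge c\,\mu_r(u)\mu_r(v),\qquad u\ne v\in\Gamma_r .
\end{equation}
Thus on level $r$ the position is resampled from $\mu_r$ at a constant rate, and the
remaining rates are still reversible. Let $\xi_h$ be the position when
$\ip{\mu_r}{\ell_t}$ passes $h$. Given $\cN$, the process $\xi$ is Markov, all its
marginals equal $\mu_r$, and its transition kernels over unit time dominate $c\mu_r$.

Now $Y_r$ is $\cN$-measurable, and
\[
a_w-Y_r^2=\int_0^{Y_r^2}(\varphi_w-1)(\xi_h)\,dh .
\]
This integral has conditional mean zero. The chain forgets its position at a geometric
rate. So the Doob martingale of the integral, taken at integer $h$, has increments at
most $C\|\varphi_w-1\|_\infty\le Ce^{-cl}$. By Azuma's inequality,
$e^{cl}|a_w-Y_r^2|/Y_r$ has a Gaussian tail; for $Y_r\le1$ it is bounded. Since
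$|\sqrt{a_w}-Y_r|\le|a_w-Y_r^2|/Y_r$, part (i) follows.

(ii) Cut the path into blocks during which $T_t$ increases by one, the last block
possibly shorter. Let $\Sigma_i$ be the increase of $a_w$ in block $i$. For a full
block, $E_\up\Sigma_i=1$. The measure $\varphi_w\mu_r$ gives mass at most $CRe^{-r}$
to any ball of radius $R\ge1$. So, from any starting point $x$, the expected increase
in a block is at most
\[
C\sum_u\mu_r(u)\Bigl(1+\log\frac{n}{1+d(x,u)}\Bigr)\le Ck .
\]
By Kac's moment formula, $\Sigma_i/k$ has a uniformly exponential tail given the past.
The transition kernel over a full block dominates $c\up$. Hence $E_xa_w=h^2+O(k)$, and
the Doob martingale of $a_w$ has increments at most $\Sigma_i+Ck$. Bernstein's
inequality gives
\[
P_x[|a_w-h^2|>\delta+Ck]\le
2\exp\Bigl\{-c\Bigl(\frac{\delta^2}{k^2(1+h^2)}\wedge\frac\delta k\Bigr)\Bigr\}.
\]
We may assume $s\ge Ck$. As $|\sqrt{a_w}-h|>s$ implies $|a_w-h^2|\ge s(s\vee h)$, part
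(ii) follows. \qed

{\it Proof of Lemma \ref{lem:start}.}
Let $F(x)$ be either $P_x[\cL,\,T>t]$ or $P_x[T>t]$. Both events are preserved when a
path avoiding $o$ is attached at the beginning. So for any stopping time $\varsigma$,
\begin{equation}\label{eq:super}
F(x)\ge E_x[F(X_\varsigma);\ \varsigma<\sigma].
\end{equation}
By symmetry, $P_\up[H_w<H_o]=1/2$ for every vertex $w\ne o$. Also $F(o)=0$, and $F$ is
linear on segments. Hence $\sup F\le2\ip\up F$.

Start from $\mu_J$, and stop when $T_\varsigma=\sqrt J$. The law of $X_\varsigma$ is
within $o(1)$ of $\up$ in total variation. Moreover, $\bP[\sigma\le\varsigma]=o(1)$.
Indeed, the expected local time at $o$ until $T_t=2\sqrt J$ is $O(\sqrt J)$, while
given $\sigma\le\varsigma$ it is at least $cJ$. So (\ref{eq:super}) gives
$\ip{\mu_J}F\ge\ip\up F-o(1)\sup F$.

Conversely, start from $\up$, and stop when $\ip{\mu_J}{\ell_\varsigma}=\sqrt J$. By
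(\ref{eq:doeblin}), the law of $X_\varsigma$ is within $o(1)$ of $\mu_J$. Also
$P_\up[\sigma\le\varsigma]\le\ip{\up}{1-\rho/J}+\sqrt J/J=o(1)$. So
$\ip\up F\ge\ip{\mu_J}F-o(1)\sup F$. \qed

\section{Barrier estimates}\label{app:C}

Estimates of the following type go back to Bramson \cite{Br}. We include a proof of
the version that we need.

\begin{lem}\label{lem:ballot}
Let $\beta$ be a Brownian bridge of integer length $t$, with variance $1/2$ per unit
time. Let $\varphi$ be the sum of an affine function and a function that is H\"older
continuous with exponent $1/10$ and constant $M$. Suppose that
$a:=\beta_0-\varphi(0)\ge1$ and $b:=\beta_t-\varphi(t)\ge1$. Then the ratio
\[
P[\beta_j\ge\varphi(j),\ j=0,\dots,t]\,\big/\,\bigl(1-e^{-4ab/t}\bigr)
\]
is at most $C_M$. It tends to $1$ as $a\wedge b\to\infty$, uniformly in $t$ and
$\varphi$.
\end{lem}
{\it Proof.}
Put $d_u:=u\wedge(t-u)$. After subtracting the chord of $\varphi$, we may assume that
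$|\varphi(u)|\le2Md_u^{1/10}$. Let $\omega(u):=(1+d_u)^{1/5}-1$, a concave function.
Given $\eps\in(0,\frac12]$, choose $h=h(\eps,M)$ with two properties. First,
$|\varphi|\le(h+\eps\omega)/2$. Second, with probability at least $1-\eps$, the bridge
stays within $(h+\eps\omega)/2$ of its linear interpolation between the integers. The
latter event is independent of the values at the integers. So the probability in the
lemma lies between
\[
P[\beta-\eps\omega\ge h\text{ on }[0,t]]\quad\text{and}\quad
(1-\eps)^{-1}P[\beta+\eps\omega\ge-h\text{ on }[0,t]].
\]
Let $\beta^\circ$ be $\beta$ minus its chord, and let $\nu:=-\omega''$, a positive
measure on $(0,t)$. By the Cameron--Martin formula,
\[
P[\beta\pm\eps\omega\ge\mp h]
=E\Bigl[\exp\Bigl\{\pm2\eps\int\beta^\circ d\nu-\eps^2\int(\omega')^2\Bigr\};\
\beta\ge\mp h\Bigr].
\]
Conditioned on $\beta\ge\mp h$, the process $\beta\pm h$ is a three-dimensional Bessel
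bridge. It is therefore the norm of a three-dimensional Brownian bridge with a random
endpoint of prescribed norm. By the triangle inequality,
$\beta^\circ\le|\beta^{(3)}|$, where $\beta^{(3)}$ is a three-dimensional bridge from
$0$ to $0$.

Both $\int(\omega')^2$ and $\int\sqrt{d_u}\,\nu(du)$ are bounded uniformly in $t$. By
Jensen's inequality, $\int|\beta^{(3)}|\,d\nu$ has uniformly bounded exponential
moments. So the probability in the lemma lies between $(1-C\eps)P[\beta\ge h]$ and
$(1+C\eps)P[\beta\ge-h]$. By reflection,
$P[\beta\ge\mp h]=1-e^{-4(a\pm h)(b\pm h)/t}$ when both factors are positive. Both
claims follow. \qed

{\it Proof of Lemma \ref{lem:barrier}.}
For $aa'\ge1$, the density (\ref{eq:bessel}) equals
\[
\sqrt{a'/a}\ \pi^{-1/2}e^{-(a-a')^2}\,e^{O(1/(aa'))}.
\]
The square roots telescope along a path. This gives the following comparison, for
$1\le i<j$.
\begin{quote}
$(\ast)$ Given $Y_i$ and $Y_j$, on the set $\{Y_u\ge u,\ i\le u\le j\}$, the law of
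$(Y_u)_{i\le u\le j}$ has density $e^{O(1/i)}$ with respect to that of a Brownian
bridge at integer times.
\end{quote}
All the barriers below have the form required in Lemma \ref{lem:ballot}, with an
absolute constant $M$.

(i) Choose $i_s=\lceil Cs\rceil$ so that $m_u-s-f(u)\ge u$ for $u\ge i_s$. We show
more generally that, for $i=0$ or $i\ge i_s$, and $i<j\le J$,
\begin{equation}\label{eq:two}
\begin{split}
&\bP[Z_u\ge-s-f(u),\ i\le u\le j\mid Y_i,Y_j]\\
&\qquad\le\frac{C\,(s+f(i)+Z_i^+)(s+f(j)+Z_j^+)}{j-i}.
\end{split}
\end{equation}
For $i\ge i_s$, this follows from $(\ast)$ and Lemma \ref{lem:ballot}, with the
barrier lowered by one. For $i=0$, it is trivial if $j\le2i_s$ or $Z_j\ge j$.
Otherwise condition on $Y_{i_s}$. Its mean given $Y_j$ is at most $Cs$, by the bridge
representation (\ref{eq:bridge}).

(ii) The barrier is bounded at $j=1$. By (\ref{eq:bridge}), with probability bounded
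below, $Y_1$ exceeds it by any prescribed constant. Now apply $(\ast)$ and Lemma
\ref{lem:ballot} on $[1,J]$. At time $J$, the distance to the barrier is $z-4s-3$.

(iii) Let $i_s\le r\le j<J$, and put $d_j:=j\wedge(J-j)$. By (\ref{eq:bridge}) and the
bound $I_0(x)\le Ce^x/\sqrt x$, the density of $Y_j$ under $\bP^z$ is at most
$C/\sqrt{d_j}$ on $[0,2j]$. Apply (\ref{eq:two}) on $[0,j]$ and on $[j,J]$. This gives
\[
\bP^z[\cB(s),\ Z_j\le s+f(j)]
\le C_s\,\frac{f(j)}{\sqrt{d_j}}\cdot\frac{f(j)}{j}\cdot\frac{f(j)\,z}{J-j}
\le C_s\,d_j^{-6/5}\,\frac zJ .
\]
The sum over $d_j\ge r$ is at most $C_sr^{-1/5}z/J$. For each $j$ with $0<J-j<r$, the
bound (\ref{eq:two}) on $[0,j]$ alone gives $C_{s,r}/J=o(z/J)$. The term $j=J$
vanishes once $z>s+1$.

(iv) Fix a large $i>R$. We write $o_i(1)$ for terms that vanish when $J\to\infty$ and
then $i\to\infty$. The event in (iv) implies $\cB(2R)$. So, by (iii), adding the
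condition $Z_i>f(i)$ changes the quantity by $o_i(1)$. Condition on $(Y_j)_{j\le i}$
with $Z_i>f(i)$. By $(\ast)$ and Lemma \ref{lem:ballot}, the probability that
$Z_j\ge0$ for $i\le j\le J$ is
\[
(1+o_i(1))\bigl(1-e^{-4Z_iz/(J-i)}\bigr).
\]
By (\ref{eq:bridge}), $(Y_j)_{j\le i}$ converges in total variation to
$(|\sqrt2\,j+W_j|)_{j\le i}$, with uniformly Gaussian tails. Write $\widehat E$ for
expectation under this limit law. The quantity in (iv) therefore equals
\[
(1+o_i(1))\,\widehat E\bigl[4Z_i\,q(Y_R);\ Z_i>f(i),\ Z_j\ge0\text{ for }R\le j\le i\bigr]
+o_i(1).
\]
This expectation depends neither on $J$ nor on $z$, and the quantity in (iv) is
bounded by (i). Letting $i\to\infty$ completes the proof. \qed

\end{document}
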